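\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Isoperimetric inequality for surfaces of small area]{The sharp isoperimetric inequality for surfaces of small area in a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the sharp form of the Hoffman-Spruck inequality for surfaces of small area in a manifold with an upper bound on the sectional curvature. The codimension and the topology of the surface are arbitrary.
\end{abstract}

\maketitle

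\section{Introduction}

The purpose of this paper is to establish the following inequality. All surfaces are compact and smoothly immersed, and may have a boundary. We write $H$ for the mean curvature vector, that is, the trace of the second fundamental form.

\begin{theorem}
\label{main}
Let $\kappa \in \mathbb{R}$. Let $M$ be a smooth Riemannian manifold of any dimension with sectional curvature at most $\kappa$, and let $K \subset M$ be compact. Then there exists $\varepsilon > 0$ such that
\begin{equation}
\label{sharp}
4\pi \, |\Sigma| - \kappa \, |\Sigma|^2 \leq \Big ( |\partial \Sigma| + \int_\Sigma |H| \Big )^2
\end{equation}
for every surface $\Sigma$ in $M$ which lies in $K$ and satisfies $|\Sigma| < \varepsilon$.
\end{theorem}

Equality holds in (\ref{sharp}) for geodesic disks in a totally geodesic surface of constant curvature $\kappa$. The number $\varepsilon$ depends only on $M$, $K$, and $\kappa$. In particular, it does not depend on the genus, the number of boundary components, or the curvature of $\Sigma$, and $\Sigma$ need not be orientable.

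The proof has two parts. We first show that a small counterexample is close to a flat disk, with one boundary component carrying almost all of the length. We then attach to each point in the central part of the surface a vector field which gives the exact constant on that component. The average of these vector fields has norm less than $1$, and this takes care of the remaining components and of the mean curvature.

\begin{corollary}
\label{sobolev}
Let $\Sigma$ be as in Theorem \ref{main}, and let $\kappa_+ = \max\{\kappa,0\}$. Then every nonnegative smooth function $f$ on $\Sigma$ satisfies
\[(4\pi - \kappa_+ \, |\Sigma|) \int_\Sigma f^2 \leq \Big ( \int_\Sigma |\nabla^\Sigma f| + \int_\Sigma f \, |H| + \int_{\partial \Sigma} f \Big )^2.\]
\end{corollary}

Our argument gives no explicit value for $\varepsilon$. It also does not decide whether the restriction on the area can be dropped in a Cartan-Hadamard manifold. We can drop it if one boundary component is dominant.

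\begin{theorem}
\label{dominant}
Let $\Sigma$ be a surface in a Cartan-Hadamard manifold. Suppose that some component $\Gamma$ of $\partial \Sigma$ satisfies $|\partial \Sigma \setminus \Gamma| + \int_\Sigma |H| \leq \frac{1}{16} \, |\Gamma|$. Then (\ref{sharp}) holds with $\kappa=0$.
\end{theorem}

Hoffman and Spruck \cite{HS} proved an inequality of this type in all dimensions, with a non-sharp constant and under a restriction on the volume. The sharp inequality (\ref{sharp}) for minimal surfaces of arbitrary topology is a long-standing problem; see the survey \cite{Choe2}. For $\kappa \leq 0$ and $M$ complete and simply connected, the case of one or two boundary components was settled by Choe and Gulliver \cite{CG} and Choe \cite{Choe1}, and the case of area minimizers by Schulze \cite{Schulze}. Comparison theorems for small domains are due to Morgan and Johnson \cite{MJ} and Druet \cite{Druet}.

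In Euclidean space, the sharp constant was found by Brendle \cite{Brendle} in codimension at most $2$, by Han and Xu \cite{HX} in codimension at most $4$, and by Li, Wu, and Zhou \cite{LWZ} for surfaces of any codimension. Impera, Rimoldi, and Veronelli \cite{IRV} obtained the Euclidean constant in hyperbolic space in codimension at most $4$. The results of \cite{LWZ} are an essential ingredient of our proof. Combined with an isometric embedding of $M$, they give (\ref{sharp}) up to an error of order $|\Sigma|^{3/2}$, which is larger than the curvature term. Theorem \ref{main} removes this error. To our knowledge, it is new even for minimal surfaces in a round sphere of high dimension.

\section{Proof of Theorem \ref{main}}

Given a surface $\Sigma$, let $\mu$ be its area measure, and let $\lambda$ be the sum of $|H| \, \mu$ and the length measure on $\partial \Sigma$. Let $\nu$ be the outward unit conormal on $\partial \Sigma$, and put $\nu = -H/|H|$ at interior points where $H \neq 0$. The first variation formula reads
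\begin{equation}
\label{first.variation}
\int \dv_\Sigma Y \, d\mu = \int \langle Y,\nu \rangle \, d\lambda
\end{equation}
for every Lipschitz vector field $Y$ along $\Sigma$. The measure of a subset of the ambient space means the measure of its preimage in $\Sigma$.

For $k \in \mathbb{R}$, let $\sn$ be the solution of $\sn'' + k \sn = 0$ with $\sn(0)=0$ and $\sn'(0)=1$. We put $\cs = \sn'$, $\ct = \cs/\sn$, and $\md(r) = \int_0^r \sn$. These functions satisfy
\begin{equation}
\label{trig}
\cs = 1 - k \md, \qquad \sn^2 = (1+\cs) \md.
\end{equation}
Suppose that the ambient curvature is at most $k$, and let $d$ be the ambient distance from a point. If $b \geq 0$ is continuous and piecewise smooth, the Hessian comparison theorem gives
\begin{equation}
\label{radial}
\dv_\Sigma (b(d) \, \nabla d) \geq b'(d) \, |\nabla^\Sigma d|^2 + b(d) \ct(d) \, (2-|\nabla^\Sigma d|^2)
\end{equation}
almost everywhere, as long as $d$ is less than the injectivity radius and $k d^2 < \pi^2$. Since $\nabla^\Sigma d = 0$ almost everywhere on each level set of $d$, the first term on the right is read as $0$ at the corners of $b$.

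Our first lemma extends the classical argument for a connected boundary, which rests on Wirtinger's inequality (see \cite{Chavel}).

\begin{lemma}
\label{one.component}
Let $\Sigma$ be a surface in a Cartan-Hadamard manifold. Suppose that $\Lambda > 0$ and that
\begin{equation}
\label{Lambda}
\Lambda \int f^2 \, d\mu \leq \Big ( \int |\nabla^\Sigma f| \, d\mu + \int f \, d\lambda \Big )^2
\end{equation}
for all nonnegative Lipschitz functions $f$ on $\Sigma$. Let $\Gamma$ be a component of $\partial \Sigma$ of length $L = 2\pi R$, and let $Q = \lambda(\Sigma \setminus \Gamma)$. Let $d$ be the distance from the barycenter of $\Gamma$, and let $\rho = \max\{R,\max_\Gamma d\}$. Then
\begin{equation}
\label{one.a}
2 \, |\Sigma| \leq \int_\Gamma d \, \langle \nabla d,\nu \rangle + \frac{5}{4} \, \rho \, Q + \frac{49}{5\Lambda} \, Q^2
\end{equation}
and
\begin{equation}
\label{one.b}
4\pi \, |\Sigma| \leq L^2 + \frac{5}{4} \, L \, Q + \Big ( \frac{13}{5} + \frac{98\pi}{5\Lambda} \Big ) \, Q^2.
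\end{equation}
\end{lemma}

\textbf{Proof.}
Put $\sigma = \frac{5}{4} \, \rho$. By (\ref{radial}), the divergence of $\min\{d,\sigma\} \, \nabla d$ is at least $2$ on $\{d \leq \sigma\}$ and nonnegative elsewhere. Hence
\begin{equation}
\label{inner}
2 \, \mu(\{d \leq \sigma\}) \leq \int_\Gamma d \, \langle \nabla d,\nu \rangle + \sigma \, Q.
\end{equation}
To estimate the remaining area, let $b$ and $\varphi$ be the continuous functions which vanish on $[0,\rho]$, are constant on $[\sigma,\infty)$, and satisfy
\[b(r) = r - \frac{\rho^2}{r}, \qquad \varphi'(r) = \frac{4\rho}{r} \, \sqrt{1-\frac{\rho^2}{r^2}}\]
for $\rho < r < \sigma$. Then $b(\sigma) = 0.45 \, \rho$ and $\varphi(\sigma) = 4 \, (\log 2 - \frac{3}{5}) \, \rho > 0.372 \, \rho$, so $b(\sigma) \leq 1.21 \, \varphi(\sigma)$. Let $f = \varphi(d)$. On $\{\rho < d < \sigma\}$, we have
\[\dv_\Sigma(b(d) \, \nabla d) \geq 2 \, \Big ( 1-\frac{\rho^2}{d^2} \Big ) + \frac{2\rho^2}{d^2} \, |\nabla^\Sigma d|^2 \geq |\nabla^\Sigma f|.\]
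Almost everywhere else, the divergence is nonnegative and $\nabla^\Sigma f = 0$. Both $b(d)$ and $f$ vanish on $\Gamma$. Thus (\ref{first.variation}) gives $\int |\nabla^\Sigma f| \, d\mu \leq b(\sigma) \, Q$, and (\ref{Lambda}) gives
\[\Lambda \, \mu(\{d > \sigma\}) \leq \Big ( \frac{b(\sigma)}{\varphi(\sigma)} + 1 \Big )^2 Q^2 \leq \frac{49}{10} \, Q^2.\]
Together with (\ref{inner}), this proves (\ref{one.a}).

Let $o$ be the barycenter of $\Gamma$, that is, the minimum point of $\int_\Gamma \dist(x,\cdot)^2$. The map $\exp_o^{-1}$ is $1$-Lipschitz and has mean zero on $\Gamma$. Wirtinger's inequality therefore yields $\int_\Gamma d^2 \leq R^2 L$. In particular, the mean value $\bar{d}$ of $d$ on $\Gamma$ is at most $R$. Let $d'$ be the derivative of $d$ with respect to arclength. The elementary inequality $\max_\Gamma (d-\bar{d})^2 \leq \frac{L}{12} \int_\Gamma (d')^2$ for periodic functions shows that $\int_\Gamma (d')^2 \geq \frac{6}{\pi R} \, (\rho-R)^2$. Since $\langle \nabla d,\nu \rangle^2 \leq 1-(d')^2$, it follows that
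\[\int_\Gamma d \, \langle \nabla d,\nu \rangle \leq \int_\Gamma \Big ( \frac{d^2}{2R} + \frac{R}{2} \, (1-(d')^2) \Big ) \leq R L - \frac{3}{\pi} \, (\rho-R)^2.\]
We insert this into (\ref{one.a}) and multiply by $2\pi$. Now (\ref{one.b}) follows from
\[-6 \, (\rho-R)^2 + \frac{5\pi}{2} \, (\rho-R) \, Q \leq \frac{25\pi^2}{96} \, Q^2 \leq \frac{13}{5} \, Q^2.\]
Lemma \ref{one.component} is proved. \\

We need two results of Li, Wu, and Zhou. Both hold for every surface $\Sigma$ in $\mathbb{R}^N$, orientable or not. The first is that (\ref{Lambda}) holds with $\Lambda = 4\pi$; see \cite{LWZ}, Theorem 1.3. (It is stated there for smooth $f$, and extends to Lipschitz $f$ by approximation.) For the second, orient each component of $\partial \Sigma$ in an arbitrary way, and let $T$ be the unit tangent. For $x,p \in \Sigma$, put
\[r = |x-p|, \qquad \theta = \frac{x-p}{r}, \qquad t = -\langle \theta,\nu(p) \rangle.\]
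Then $4\pi \, |\Sigma| \leq J+E$, where
\[J = \int \!\! \int \frac{t}{r} \, d\mu(x) \, d\lambda(p), \qquad E = \int_{\partial \Sigma} \int_{\partial \Sigma} \langle \theta,T(x) \rangle \, \langle \theta,T(p) \rangle;\]
see \cite{LWZ}, (2.5) and (3.11).

\begin{lemma}
\label{many.components}
Let $\Sigma$ be a surface in $\mathbb{R}^N$ whose boundary components have lengths $L_1,\hdots,L_m$. Then
\[4\pi \, |\Sigma| \leq \frac{29}{50} \, \lambda(\Sigma)^2 + \frac{1}{2} \sum_{i=1}^m L_i^2.\]
\end{lemma}

\textbf{Proof.}
We average $E$ over all choices of orientations. The terms which involve two different components cancel. Since $2 \, \theta \otimes \theta - I$ is an isometry, we have
\[2 \, \langle \theta,T(x) \rangle \, \langle \theta,T(p) \rangle \leq 1 + \langle T(x),T(p) \rangle.\]
As $T$ has mean zero on each component, the average of $E$ is at most $\frac{1}{2} \sum_i L_i^2$.

It remains to estimate $J$. Fix $p$. As in \cite{LWZ}, Section 4, we use a vector field of the form $G = a(t) \, \theta + h(t) \, \nu(p)$. Our choice of coefficients is
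\begin{align*}
a &= \tfrac{1}{5} \, (3+7t), & h &= \tfrac{1}{10} \, (7+3t) && \text{for $0 \leq t \leq 1$,} \\
a &= \tfrac{3}{5} \, (1+t), & h &= \tfrac{7}{10} && \text{for $-1 \leq t \leq 0$.}
\end{align*}
For $t \geq 0$, we have
\[|G|^2 = a^2 - 2aht + h^2 = \tfrac{1}{100} \, (85+126t-27t^2-84t^3).\]
This function is concave on $[0,1]$, and its tangent line at $t=\frac{3}{5}$ stays below $1.34$ on that interval. For $t \leq 0$, we have $|G|^2 \leq 0.36+0.21+0.49$. Thus $|G| \leq \frac{29}{25}$.

We claim that $\dv_\Sigma G \geq 2t/r$ almost everywhere. Write $\nu(p)+t\theta = \sqrt{1-t^2} \, e$, where $e$ is a unit vector orthogonal to $\theta$. Then $r \, \nabla t = -\sqrt{1-t^2} \, e$. The symmetric part of $r \, DG$ acts on the span of $\theta$ and $e$ by the matrix
\[S = \begin{pmatrix} 0 & c \\ c & a-(1-t^2) \, h' \end{pmatrix}, \qquad c = -\frac{1}{2} \, \sqrt{1-t^2} \, (a'-th'),\]
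and it acts on the orthogonal complement by the factor $a$. The trace over a two-plane is at least the sum of the two smallest eigenvalues. Since $a \geq t$, it is enough to check that $\tr S \geq 2t$ and $S + (a-2t) \, I \geq 0$.

For $t \geq 0$, we find $\tr S - 2t = \frac{3}{10} \, (1-t)^2$. The diagonal entries of $S+(a-2t) \, I$ are $\frac{3}{5} \, (1-t)$ and $\frac{1}{10} \, (9+8t+3t^2)$, and $c^2 \leq \frac{49}{100} \, (1-t^2)$. So the determinant is at least $\frac{1}{100} \, (1-t) \, (5-t+18t^2) \geq 0$. For $t \leq 0$, we have $\tr S = a \geq 2t$, both diagonal entries are at least $\frac{3}{5}$, and $|c| \leq \frac{3}{10}$. Almost everywhere on $\{t=0\}$ we have $\nabla^\Sigma t = 0$, so either computation applies there. The claim follows.

We apply (\ref{first.variation}) to $\min\{r/\delta,1\} \, G$ and let $\delta \to 0$. The cutoff causes an error of order $\delta^{-1} \mu(B_\delta(p)) = O(\delta)$. We obtain $2 \int \frac{t}{r} \, d\mu \leq \frac{29}{25} \, \lambda(\Sigma)$. Integration in $p$ gives $J \leq \frac{29}{50} \, \lambda(\Sigma)^2$. Lemma \ref{many.components} is proved. \\

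For the rest of this section, we assume that Theorem \ref{main} fails for some $M$, $K$, and $\kappa$. Then there are surfaces $\Sigma_j$ in $K$ which violate (\ref{sharp}) and whose areas $A_j$ tend to $0$. The function $A^{-1} \sqrt{4\pi A - \kappa A^2}$ is decreasing, so $\sqrt{4\pi A - \kappa A^2}$ is subadditive for small $A$. Replacing $\Sigma_j$ by one of its components, we may assume that $\Sigma_j$ is connected.

By Nash's theorem \cite{Nash}, we may regard $M$ as a Riemannian submanifold of some $\mathbb{R}^N$. We dilate by the factor $\sqrt{\pi/A_j}$. This turns $M$ into a submanifold $M_j$ with curvature at most $k_j = \kappa A_j/\pi$. We keep the notation $\Sigma_j$ for the dilated surface. Let $\mu_j$, $\lambda_j$, and $\nu_j$ refer to $\Sigma_j$ as a surface in $M_j$. Then
\begin{equation}
\label{counterexample}
|\Sigma_j| = \pi, \qquad \lambda_j(\Sigma_j) < \sqrt{4\pi \, |\Sigma_j| - k_j \, |\Sigma_j|^2}, \qquad k_j \to 0.
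\end{equation}
Let $\hat{\lambda}_j$ be the analogue of $\lambda_j$ for $\Sigma_j$ as a surface in $\mathbb{R}^N$. The second fundamental form of $M$ is bounded near $K$. Hence the two mean curvature vectors of $\Sigma_j$ differ by $o(1)$ uniformly, and $\hat{\lambda}_j(\Sigma_j) \leq 2\pi + o(1)$.

\begin{lemma}
\label{circle}
After passing to a subsequence and translating $M_j$, we can find components $\Gamma_j$ of $\partial \Sigma_j$ and a flat closed unit disk $D \subset \mathbb{R}^N$ centered at the origin with the following properties. We have $|\Gamma_j| \to 2\pi$ and $\hat{\lambda}_j(\Sigma_j \setminus \Gamma_j) \to 0$, and the constant speed parametrizations of $\Gamma_j$ converge uniformly to a unit speed parametrization of $\partial D$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{many.components}, the squared lengths of the components of $\partial \Sigma_j$ add up to at least $\frac{21}{25} \, (2\pi)^2 - o(1)$. Let $\Gamma_j$ be a longest component. Along a subsequence, $|\Gamma_j| \to 2\pi u$ and $\hat{\lambda}_j(\Sigma_j \setminus \Gamma_j) \to 2\pi v$, where $u+v \leq 1$. Then
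\[\tfrac{21}{25} \leq u \, (u+v) \leq u, \qquad \tfrac{21}{25} \leq u^2+v^2 \leq u^2+(1-u)^2.\]
These inequalities force $u > \frac{9}{10}$, and so $v < \frac{1}{9} \, u$. Next, we apply (\ref{one.b}) in $\mathbb{R}^N$ with $\Lambda = 4\pi$. In the limit, we obtain
\[(u+v)^2 \leq 1 \leq u^2 + \tfrac{5}{4} \, uv + \tfrac{15}{2} \, v^2.\]
Hence $3uv \leq 26 v^2$. Since $\frac{3}{26} > \frac{1}{9}$, we conclude that $v=0$ and $u=1$.

We translate so that the barycenter of $\Gamma_j$ is the origin, and we parametrize $\Gamma_j$ with constant speed on $\mathbb{R}/2\pi\mathbb{Z}$. A subsequence converges uniformly to a closed curve $\gamma$ with mean zero and $|\gamma'| \leq 1$. Passing to the limit in (\ref{one.a}) gives $\int_0^{2\pi} |\gamma| \geq 2\pi$. Therefore,
\[2\pi \leq \int_0^{2\pi} |\gamma|^2 \leq \int_0^{2\pi} |\gamma'|^2 \leq 2\pi.\]
So $\gamma$ has unit speed and gives equality in Wirtinger's inequality. Thus $\gamma$ is a unit circle, traversed once. Lemma \ref{circle} is proved. \\

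In particular, $\hat{\lambda}_j$ converges weakly to the length measure on $\partial D$.

\begin{lemma}
\label{disk}
The measures $\mu_j$ converge weakly to the area measure on $D$. Moreover, $\sup_{x \in \Sigma_j} \dist(x,D) \to 0$.
\end{lemma}

\textbf{Proof.}
Let $P$ be the orthogonal projection onto the plane of $D$. The set $P(\partial \Sigma_j \setminus \Gamma_j)$ is covered by disks of total area $o(1)$, one for each component. Fix $\delta>0$, and let $z \in (1-\delta) D$ lie outside these disks. If $j$ is large, the total winding number of $P(\partial \Sigma_j)$ about $z$ is odd. By degree theory modulo $2$, we have $z \in P(\Sigma_j)$. Hence $|D \setminus P(\Sigma_j)| \to 0$.

Let $J_P \leq 1$ be the Jacobian of $P$ on $\Sigma_j$. By the area formula,
\[\int (g \circ P) \, J_P \, d\mu_j \geq \int_D g - o(1)\]
for every bounded continuous function $g \geq 0$. Recall that $|\Sigma_j| = |D|$. Taking $g=1$ gives $\int (1-J_P) \, d\mu_j \to 0$. Applying the inequality to both $g$ and $\sup g - g$ gives $\int g \circ P \, d\mu_j \to \int_D g$. Now let $f(x) = \min\{|x-Px|,1\}$. Then $|\nabla^{\Sigma_j} f|^2 \leq 2 \, (1-J_P)$ and $\int f \, d\hat{\lambda}_j \to 0$. So (\ref{Lambda}) implies $\int f^2 \, d\mu_j \to 0$, and the first assertion follows.

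For the second assertion, we use the following observation. If $y$ is an interior point of $\Sigma_j$ and $\hat{\lambda}_j(B_r(y)) \leq r$ for all $r \in (0,\delta]$, then $\mu_j(B_\delta(y)) \geq \delta^2$. To see this, let $m(r) = \mu_j(B_r(y))$. Applying (\ref{Lambda}) to radial cutoff functions gives $\sqrt{4\pi \, m(r)} \leq m'(r) + r$ for almost all $r \leq \delta$. We have $m(r) \geq r^2$ for small $r$. If this holds on $(0,r_0)$ with $r_0 \leq \delta$, then $m'(r) \geq \frac{5}{2} \, r$ almost everywhere on that interval, and so $m(r_0) \geq \frac{5}{4} \, r_0^2$. Since $m$ is nondecreasing, the inequality $m(r) \geq r^2$ persists up to $r=\delta$.

Suppose that, for infinitely many $j$, the surface $\Sigma_j$ contains a point at distance more than $3\delta$ from $D$. If such a $j$ is large, the set $\{\dist(\cdot,D) > \delta\}$ is disjoint from $\Gamma_j$ and has $\mu_j$-measure less than $\delta^2$. As $\Sigma_j$ is connected, each $s \in (2\delta,3\delta)$ equals $\dist(y,D)$ for some interior point $y$. By the observation above, there exists $r \in (0,\delta]$ such that
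\[\hat{\lambda}_j(\{x \in \Sigma_j \setminus \Gamma_j: |\dist(x,D)-s| < r\}) \geq \hat{\lambda}_j(B_r(y)) > r.\]
The Vitali covering lemma, applied to the intervals $(s-r,s+r)$, gives $\delta \leq 10 \, \hat{\lambda}_j(\Sigma_j \setminus \Gamma_j)$. This contradicts Lemma \ref{circle}. Lemma \ref{disk} is proved. \\

We now return to the geometry of $M_j$, and take $k = k_j$ in the definition of $\sn$, $\cs$, $\ct$, and $\md$. For $y \in \Sigma_j$, let $d_y$ be the distance from $y$ in $M_j$. The Euclidean diameter of $\Sigma_j$ tends to $2$. Since $M$ is smoothly embedded and $K$ is compact, we have
\begin{equation}
\label{chord}
\frac{d_y(x)}{|x-y|} = 1+o(1), \qquad \nabla d_y(x) = \frac{x-y}{|x-y|} + o(1)
\end{equation}
uniformly for $x,y \in \Sigma_j$ with $|x-y|>0$. In particular, for large $j$, we have $d_y < 3$ on $\Sigma_j$, and (\ref{radial}) applies.

Let $\Omega_j = \{y \in \Sigma_j: |y| \leq \frac{3}{4}\}$. For $y \in \Omega_j$, we define numbers $\rho$ and $\tau$ by
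\[\rho-\tau = \min_{\Gamma_j} d_y, \qquad \rho+\tau = \max_{\Gamma_j} d_y.\]
Lemmas \ref{circle} and \ref{disk} show that
\begin{equation}
\label{radii}
\rho = 1+o(1), \qquad \tau = |y|+o(1)
\end{equation}
uniformly for $y \in \Omega_j$. We put
\[a_y(r) = \frac{\md(\rho) - \md(\tau) + \cs(\rho) \md(r)}{\sn(\rho) \sn(r)}, \qquad Y_y = a_y(d_y) \, \nabla d_y.\]
The next result expresses the cone comparison of \cite{CG} and \cite{Choe1} in terms of a vector field. The use of an annulus containing the curve goes back to Bonnesen (see \cite{Osserman}).

\begin{proposition}
\label{calibration}
If $j$ is large, then
\[\sqrt{4\pi \, |\Sigma_j| - k_j \, |\Sigma_j|^2} \leq |\Gamma_j| + \int_{\Sigma_j \setminus \Gamma_j} \langle Y_y,\nu_j \rangle \, d\lambda_j\]
for $\mu_j$-almost every $y \in \Omega_j$.
\end{proposition}

\textbf{Proof.}
By Fubini's theorem, almost every $y \in \Omega_j$ is an interior point with $\int d_y^{-1} \, d\lambda_j < \infty$. We fix such a point, and omit the subscripts $j$ and $y$. By (\ref{radii}), we have $\md(\rho)-\md(\tau) \geq \frac{1}{5}$. Using (\ref{trig}), we compute
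\[a'(r) + a(r) \ct(r) = \ct(\rho)\]
and
\[a(r) \ct(r) - a'(r) = \frac{2 \, (\md(\rho)-\md(\tau)) \cs(r) - k \cs(\rho) \md(r)^2}{\sn(\rho) \sn(r)^2}.\]
Since $k$ is close to $0$, both $a(r)$ and the last expression are positive for $0 < r \leq 3$. Hence (\ref{radial}) gives $\dv_\Sigma Y \geq \ct(\rho)$ wherever $d>0$.

We apply (\ref{first.variation}) to $\min\{d^2/\delta^2,1\} \, Y$. The derivative of the cutoff contributes
\[2 \, \delta^{-2} \int_{\{d<\delta\}} d \, a(d) \, |\nabla^\Sigma d|^2 \, d\mu.\]
The integrand is nonnegative, so we may discard all sheets of $\Sigma$ except the one through $y$. Letting $\delta \to 0$, we obtain
\begin{equation}
\label{flux}
\ct(\rho) \, |\Sigma| + 2\pi \, \frac{\md(\rho)-\md(\tau)}{\sn(\rho)} \leq \int \langle Y,\nu \rangle \, d\lambda.
\end{equation}

To estimate the flux through $\Gamma$, consider a geodesic circle $C$ of radius $\rho$ in the simply connected surface of constant curvature $k$. Let $r$ be the distance from a point which lies at distance $\tau$ from the center of $C$. By the law of cosines, $a(r)$ is the cosine of the angle between $\nabla r$ and the outward normal of $C$. In particular, $a \leq 1$ on $[\rho-\tau,\rho+\tau]$, and $|r'| = \sqrt{1-a(r)^2}$ along $C$. For the disk bounded by $C$, whose area is $2\pi \md(\rho)$, the inequality (\ref{flux}) is an equality. In view of (\ref{trig}), it states that $\int_C a(r)^2 = 2\pi \sn(\rho) - 2\pi \md(\tau)/\sn(\rho)$. Consequently,
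\[2 \int_{\rho-\tau}^{\rho+\tau} \sqrt{1-a(r)^2} \, dr = \int_C (1-a(r)^2) = 2\pi \, \frac{\md(\tau)}{\sn(\rho)}.\]

Along $\Gamma$, the Cauchy-Schwarz inequality gives
\[\langle Y,\nu \rangle + \sqrt{1-a(d)^2} \, |d'| \leq 1.\]
Since $\Gamma$ is a closed curve, $d$ runs through the interval $[\rho-\tau,\rho+\tau]$ at least twice. It follows that $\int_\Gamma \langle Y,\nu \rangle \leq |\Gamma| - 2\pi \md(\tau)/\sn(\rho)$. We insert this into (\ref{flux}). Let $w = \md(\rho)/\sn(\rho)$, so that $\ct(\rho) = (1-kw^2)/(2w)$ by (\ref{trig}). Then
\[|\Gamma| + \int_{\Sigma \setminus \Gamma} \langle Y,\nu \rangle \, d\lambda \geq \frac{|\Sigma|}{2w} + \frac{w}{2} \, (4\pi - k \, |\Sigma|) \geq \sqrt{4\pi \, |\Sigma| - k \, |\Sigma|^2}.\]
Proposition \ref{calibration} is proved. \\

The vector field $Y_y$ is unbounded near $y$, where $\Sigma_j$ may have small boundary components or large mean curvature. For this reason, we pass to the average
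\[X_j(x) = \frac{1}{\mu_j(\Omega_j)} \int_{\Omega_j} Y_y(x) \, d\mu_j(y).\]

\begin{lemma}
\label{average}
We have $\limsup_{j \to \infty} \sup_{\Sigma_j} |X_j| \leq \frac{55}{64}$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{disk}, it suffices to consider points $x_j \in \Sigma_j$ which converge, along a subsequence, to a point $x \in D$. Let $r$ be the Euclidean distance from $x_j$, and let $0<\delta<1$. On $B_\delta(x_j)$, the vector field $(1-r/\delta)_+ \, \nabla r$ has tangential divergence at least $1/r - 2/\delta$. We apply (\ref{first.variation}) in $\mathbb{R}^N$, cutting off at $x_j$ as in Lemma \ref{many.components}. This gives
\[\int_{B_\delta(x_j)} \frac{1}{r} \, d\mu_j \leq \hat{\lambda}_j(B_\delta(x_j)) + \frac{2}{\delta} \, \mu_j(B_\delta(x_j)).\]
By the weak convergence of $\hat{\lambda}_j$ and $\mu_j$, the limit superior of the right hand side is at most an absolute constant times $\delta$.

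It follows from (\ref{chord}) and (\ref{radii}) that
\[Y_y(x_j) = \frac{x_j-y}{2} + \frac{1-|y|^2}{2} \, \frac{x_j-y}{|x_j-y|^2} + \frac{o(1)}{|x_j-y|}\]
uniformly for $y \in \Omega_j$. The preceding estimate controls the integral near the singularity, and Lemma \ref{disk} controls it elsewhere. Therefore, $X_j(x_j)$ converges to
\[X(x) = \frac{16}{9\pi} \int_{\frac{3}{4} D} \Big ( \frac{x-y}{2} + \frac{1-|y|^2}{2} \, \frac{x-y}{|x-y|^2} \Big ) \, dy.\]
We evaluate this integral by Newton's theorem for radial distributions in the plane. With $s = |x|$, the result is
\[|X(x)| = \begin{cases} \frac{25}{18} \, s - \frac{4}{9} \, s^3 & \text{for $0 \leq s \leq \frac{3}{4}$,} \\[1mm] \frac{1}{2} \, s + \frac{23}{64} \, s^{-1} & \text{for $\frac{3}{4} \leq s \leq 1$.} \end{cases}\]
The first expression is increasing on $[0,\frac{3}{4}]$. The second is convex, and takes the values $\frac{41}{48}$ and $\frac{55}{64}$ at the endpoints. Hence $|X(x)| \leq \frac{55}{64}$. Lemma \ref{average} is proved. \\

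We can now finish the proof of Theorem \ref{main}. By Lemma \ref{average}, we have $|X_j| \leq 1$ on $\Sigma_j$ for large $j$. Averaging Proposition \ref{calibration} over $y \in \Omega_j$ gives
\[\sqrt{4\pi \, |\Sigma_j| - k_j \, |\Sigma_j|^2} \leq |\Gamma_j| + \int_{\Sigma_j \setminus \Gamma_j} \langle X_j,\nu_j \rangle \, d\lambda_j \leq \lambda_j(\Sigma_j).\]
This contradicts (\ref{counterexample}), and Theorem \ref{main} follows.

\section{Proof of Corollary \ref{sobolev}}

We may assume that $\Lambda = 4\pi - \kappa_+ \, |\Sigma|$ is positive. Suppose first that $f$ vanishes near $\partial \Sigma$. For almost every $s>0$, the set $\Sigma_s = \{f \geq s\}$ is a compact surface with smooth boundary, and Theorem \ref{main} gives
\[\sqrt{\Lambda} \, |\Sigma_s|^{\frac{1}{2}} \leq |\partial \Sigma_s| + \int_{\Sigma_s} |H|.\]
We integrate in $s$. By Minkowski's inequality and the coarea formula,
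\[\sqrt{\Lambda} \, \Big ( \int_\Sigma f^2 \Big )^{\frac{1}{2}} \leq \sqrt{\Lambda} \int_0^\infty |\Sigma_s|^{\frac{1}{2}} \, ds \leq \int_\Sigma |\nabla^\Sigma f| + \int_\Sigma f \, |H|.\]
For general $f$, we multiply by a monotone cutoff function of the distance from $\partial \Sigma$. As the transition region shrinks, the gradient of the cutoff contributes at most $\int_{\partial \Sigma} f$ in the limit. This proves Corollary \ref{sobolev}.

\section{Proof of Theorem \ref{dominant}}

An argument of Simon (see \cite{Topping}, Section 4) shows that (\ref{Lambda}) holds with $\Lambda = 2\pi$. We recall it, since it carries over to a Cartan-Hadamard manifold. Given a Lipschitz function $f \geq 0$, let $\lambda_f = |\nabla^\Sigma f| \, \mu + f \, \lambda$. Let $d_y$ be the ambient distance from $y$. By (\ref{radial}), we have $\dv_\Sigma(d_y^{-1} \, \nabla d_y) \geq 0$ and $\dv_\Sigma(\nabla d_y) \geq d_y^{-1}$. We multiply these two vector fields by $f$, cut them off near their centers as in Proposition \ref{calibration}, and apply (\ref{first.variation}). This yields
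\[2\pi \, f(y) \leq \int d_y^{-1} \, d\lambda_f, \qquad \int f \, d_x^{-1} \, d\mu \leq \lambda_f(\Sigma)\]
for every interior point $y$ and every point $x \in \Sigma$. Multiplying the first inequality by $f(y)$, integrating in $y$, and using the second, we arrive at $2\pi \int f^2 \, d\mu \leq \lambda_f(\Sigma)^2$.

Let $L = |\Gamma|$ and $Q = \lambda(\Sigma \setminus \Gamma)$. Since $Q \leq \frac{1}{16} \, L$, the inequality (\ref{one.b}) with $\Lambda = 2\pi$ gives
\[4\pi \, |\Sigma| \leq L^2 + \frac{5}{4} \, L \, Q + \frac{62}{5} \, Q^2 \leq (L+Q)^2.\]
This proves Theorem \ref{dominant}.

\end{document}
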